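\documentclass[aps,eqsecnum,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}
\def\la{\langle}
\def\ra{\rangle}
\def\MeV{\,{\rm MeV}}

\centerline{\large\bf Masses of Scalar and Axial-Vector $B_s$ Mesons}
\centerline{\large\bf from a Hyperfine Sum Rule and the $B_s\pi^0$ Peak}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip
\centerline{\bf Abstract}
\bigskip

{\small
Heavy quark symmetry gives the masses of $B_{s0}^*$ and $B'_{s1}$ up to a power correction $\delta\Delta_S$. The $B_s\pi^0$ peak found by LHCb at 5698.9 MeV does not settle these masses, because either state can produce it and recent calculations of their splitting range from 37 to 52 MeV. We derive an exact sum rule that relates this splitting to the measured $D'_{s1}-D_{s0}^*$ splitting and treats the nearby kaon and $\eta$ thresholds to all orders in the coupling and in $1/m_Q$. If the short-distance dynamics respects heavy quark symmetry within stated tolerances, the sum rule implies $43.9\MeV\le M_{B'_{s1}}-M_{B_{s0}^*}\le50.2\MeV$, whatever the bare masses, form factors and molecular content. We then show that in the heavy quark limit three quarters of the LHCb peak is $B'_{s1}$, so that the peak measures the spin-averaged excitation energy of the doublet. With an estimate of the corrections to this fraction we find $M_{B'_{s1}}=5747.1\pm1.6\pm1.6$ MeV, $M_{B_{s0}^*}=5700.7\pm1.6\pm2.4$ MeV and $\delta\Delta_S=-16.3\pm1.7\pm0.8$ MeV. The first errors are experimental and the second cover the whole allowed range. For an arbitrary composition of the peak, $M_{B'_{s1}}$ still lies between 5742.8 and 5749.1 MeV, up to the experimental error.
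}

\pagebreak

\section{Introduction}

The even-parity mesons $D_{s0}^*(2317)$ and $D'_{s1}(2460)$ lie well below their quark model positions and about 45 MeV below the $DK$ and $D^*K$ thresholds. Their masses are widely attributed to a strong $S$-wave coupling to these channels \cite{vanBeveren,Barnes}. Heavy quark symmetry requires a similar doublet in the bottom sector. Building on \cite{Colangelo}, Cheng and Yu \cite{ChengYu} obtained
\begin{equation}\label{eq:CY}
M_{B_{s0}^*}=(5715\pm1)\MeV+\delta\Delta_S,\qquad
M_{B'_{s1}}=(5763\pm1)\MeV+\delta\Delta_S .
\end{equation}
Here $\Delta_S$ is the gap between the spin-averaged masses of the $(0^+,1^+)$ and $(0^-,1^-)$ doublets, and $\delta\Delta_S=\Delta_S^{(b\bar s)}-\Delta_S^{(c\bar s)}$. This correction was estimated at about $-35$ MeV in \cite{ChengYu} and at $-50\pm25$ MeV in \cite{Mehen}.

LHCb has now observed a narrow $B_s^0\pi^0$ peak at \cite{LHCb}
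\begin{equation}\label{eq:peak}
m_{\rm pk}=5698.9\pm1.5\pm0.6\MeV .
\end{equation}
One could identify it with $B_{s0}^*$, read off $\delta\Delta_S$ and add 48 MeV to obtain the mass of $B'_{s1}$. Three difficulties prevent one from assigning an error to such a result:

\begin{itemize}
\item
The 48 MeV splitting in Eq. (\ref{eq:CY}) is scaled from charm at leading power in $1/m_Q$. The binding energy, however, grows from 45 MeV for charm to about 75 MeV for bottom. The small energy denominators that shape the wave function thus change by some 70\%, and their effect on the splitting has to be controlled without an expansion in $1/m_Q$.

\item
Calculations that include the thresholds disagree by much more than their quoted errors. Albaladejo {\it et al.} \cite{Albaladejo} fitted three chiral amplitudes to the LHCb spectrum and found $M_{B'_{s1}}=5741.0$, 5748.8 and 5751.7 MeV, each with an error of about 2 MeV. The newest lattice results for this mass have errors of 7 and 11 MeV \cite{Hudspith,Guyton}.

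\item
The decay $B'_{s1}\to B_s^*\pi^0$, with the photon from $B_s^*\to B_s\gamma$ undetected, gives a peak at nearly the same place as $B_{s0}^*\to B_s\pi^0$. LHCb noted that its signal could be the scalar, an axial-vector state at 5748.3 MeV, or both \cite{LHCb}. The overlap was also discussed in \cite{Albaladejo}, where the relative yields were left open.
\end{itemize}

Two sharp predictions of the splitting exist, each tied to one picture of the doublet. Chiral doubling \cite{Bardeen} equates it to $M_{B_s^*}-M_{B_s}$, from which Nowak and Zahed obtained $M_{B'_{s1}}=5747$ MeV \cite{Nowak}. A molecular doublet instead inherits the splitting $M_{B^*}-M_B$ of its constituent, and Cleven {\it et al.} found $46\pm1$ MeV in unitarized chiral perturbation theory \cite{Cleven}.

Our aim is to determine both masses without choosing a picture and without assigning the peak to one state. There are two new ingredients. The first is a sum rule in which the unknown spin-dependent interaction is eliminated in favor of the charm data. It has positive weights and therefore gives a two-sided bound. The second is the composition of the peak that follows from heavy quark spin symmetry. The sum rule is exact, but the numerical bound rests on conditions that we list explicitly and do not derive from QCD.

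In Sec. II we derive the sum rule and the bound, and in Sec. III we compare them with other calculations. The peak is analyzed and the masses are obtained in Sec. IV. We conclude in Sec. V.

\section{Hyperfine splitting of the even-parity doublet with coupled channels}

Let $M_{QJ}$ be the mass of the state with heavy flavor $Q=c,b$ and spin $J=0,1$, and let
\begin{equation}
s_Q=M_{Q1}-M_{Q0}.
\end{equation}
We neglect isospin violation and electromagnetism, so that all four states are bound. Each is a normalizable eigenvector $\psi_J$ of a Hermitian rest-frame Hamiltonian $H_J$, where we suppress the label $Q$. By time reversal invariance the wave functions can be chosen real.

Once the heavy quark spin is factored out, $H_0$ and $H_1$ act on a common space of light degrees of freedom.\footnote{Configurations with light angular momentum $j=3/2$ occur only for $J=1$. We include them in ${\cal H}_S$ and extend $H_0$ by zero on them, which does not affect $\psi_0$. Mixing of the two axial-vector mesons is therefore allowed for.}
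We split this space as ${\cal H}_L\oplus{\cal H}_S$. The long-distance part ${\cal H}_L$ consists of the $S$-wave pairs $P^{(*)}K$ and $P_s^{(*)}\eta$, with $P=D,B$ and relative momentum $p\le\Lambda$. We label the two channels by $\alpha=K,\eta$. The short-distance part ${\cal H}_S$ contains everything else, including any number of $Q\bar s$ or four-quark states and the pairs with $p>\Lambda$.

We take $\Lambda=0.7$ GeV. A $BK$ pair with this momentum lies 0.48 GeV above $B_{s0}^*$, about as far as the $B^*K$ threshold lies above the ground state $B_s$. The pairs left in ${\cal H}_S$ are thus as virtual as those in the kaon cloud of an ordinary doublet.

Write $H_J=T_J+U_J$. The operator $T_J$ vanishes on ${\cal H}_S$, and on ${\cal H}_L$ it multiplies by the free energy
\begin{equation}
E_J(\alpha,p)=\sqrt{m_{\alpha J}^2+p^2}+\omega_\alpha(p),\qquad \omega_\alpha(p)=\sqrt{m_\alpha^2+p^2}.
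\end{equation}
Here $m_{\alpha0}$ and $m_{\alpha1}$ are the physical masses of the pseudoscalar and vector heavy mesons in channel $\alpha$, and $m_\alpha$ is the mass of the Goldstone boson. The operator $U_J$ is arbitrary. Define
\begin{equation}\label{eq:De}
D_J=E_J-M_{QJ}>0,\qquad
e_Q=E_1-E_0=\frac{m_{\alpha1}^2-m_{\alpha0}^2}{\sqrt{m_{\alpha1}^2+p^2}+\sqrt{m_{\alpha0}^2+p^2}},
\end{equation}
and abbreviate $\int_L=\sum_\alpha\int_{p\le\Lambda}d^3p$.

The matrix element of $H_1-H_0$ between the two eigenvectors gives
\begin{equation}\label{eq:HF}
s_Q\la\psi_1|\psi_0\ra=\int_L\psi_1\psi_0\,e_Q+\la\psi_1|U_1-U_0|\psi_0\ra ,
\end{equation}
which is the integral form of the Hellmann--Feynman theorem \cite{Parr}. On ${\cal H}_L$ the eigenvalue equation reads $\psi_J=-\Gamma_J/D_J$, with the vertex function $\Gamma_J=\la\alpha p|U_J|\psi_J\ra$. Let $P_S$ be the projector on ${\cal H}_S$ and put
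\begin{equation}\label{eq:defs}
z_Q=\la\psi_1|P_S|\psi_0\ra,\qquad
\sigma_Q=\frac{\la\psi_1|U_1-U_0|\psi_0\ra}{z_Q},\qquad
\rho_Q(\alpha,p)=\frac{\Gamma_1\Gamma_0}{z_Q}.
\end{equation}
Since $\la\psi_1|\psi_0\ra=z_Q+\int_L\psi_1\psi_0$, division of Eq. (\ref{eq:HF}) by $z_Q$ yields
\begin{equation}\label{eq:gap}
s_Q-\sigma_Q+\int_L\frac{\rho_Q\,(s_Q-e_Q)}{D_0^QD_1^Q}=0 .
\end{equation}

The meaning of $\sigma_Q$ and $\rho_Q$ is clearest in the usual self-energy model. There ${\cal H}_S$ is one bare state of mass ${\cal M}_{QJ}$, coupled to ${\cal H}_L$ by a form factor $v_\alpha(p)$ independent of $Q$ and $J$. If $c_J$ is the amplitude of the bare state, then $z_Q=c_0c_1$ and $\Gamma_J=c_Jv_\alpha$, so that
\begin{equation}\label{eq:onebare}
\sigma_Q={\cal M}_{Q1}-{\cal M}_{Q0},\qquad \rho_b=\rho_c=v_\alpha^2 .
\end{equation}
Neither quantity depends on the binding energies, however strong the coupling is. In the general case $\sigma_Q$ also contains the spin dependence of the couplings and of the meson-meson forces. We apply heavy quark symmetry to these short-distance quantities only, and keep the denominators exact.

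Our conditions are the following.
\begin{itemize}
\item[(A)]
$z_Q>0$, and $0\le\rho_c\le\frac32\rho_b$ on ${\cal H}_L$. Positivity holds in the spin symmetry limit, where $z_Q$ and $\Gamma_1\Gamma_0$ are squares. The factor $\frac32$ allows a 50\% violation of flavor symmetry. The model (\ref{eq:onebare}) satisfies (A) identically.

\item[(B)]
$\sigma_b=r\sigma_c$ with $0.31\le r\le0.35$. At leading power the ratio of bottom to charm hyperfine splittings is the same for all doublets. The window is chosen to contain the three accurately measured meson ratios \cite{PDG,CMS},
\begin{equation}\label{eq:ratios}
\frac{M_{B^*}-M_B}{M_{D^*}-M_D}=0.321,\quad
\frac{M_{B_s^*}-M_{B_s}}{M_{D_s^*}-M_{D_s}}=0.344,\quad
\frac{M_{B_{s2}^*}-M_{B_{s1}}}{M_{D_{s2}^*}-M_{D_{s1}}}=0.33\pm0.01 ,
\end{equation}
the last of which refers to the $j=3/2$ doublet.

\item[(C)]
The $\eta$ channel carries at most one quarter of the overlap $\la\psi_1|\psi_0\ra$ in the bottom sector. This is automatic for SU(3) symmetric vertices, since then $\rho_b(\eta,p)=\frac13\rho_b(K,p)$ and the $\eta$ denominators are the larger ones.

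\item[(D)]
$M_{B_{s0}^*}\ge5690$ MeV and $M_{B'_{s1}}\ge5735$ MeV. This only locates the doublet roughly. By Eq. (\ref{eq:masses}) below, it holds for any composition of the LHCb peak if $37\MeV\le s_b\le58\MeV$.
\end{itemize}

We now subtract $r$ times Eq. (\ref{eq:gap}) for charm from the same equation for bottom. The unknown $\sigma_Q$ cancels and leaves
\begin{equation}
s_b-rs_c+\int_L\frac{\rho_b}{D_0^bD_1^b}\,(s_b-F)=0,
\end{equation}
where
\begin{equation}\label{eq:F}
F(\alpha,p)=e_b+r\,\frac{\rho_c}{\rho_b}\,\frac{D_0^bD_1^b}{D_0^cD_1^c}\,(s_c-e_c).
\end{equation}
Points with $\rho_b=0$ also have $\rho_c=0$ and can be omitted. Collecting the terms in $s_b$, we arrive at the sum rule
\begin{equation}\label{eq:sumrule}
s_b=Z\,rs_c+\int_L wF,\qquad
Z=\left[1+\int_L\frac{\rho_b}{D_0^bD_1^b}\right]^{-1},\qquad
w=\frac{Z\rho_b}{D_0^bD_1^b}.
\end{equation}
By (A) the weights are non-negative, and $Z+\int_Lw=1$. They are the shares of the various components in $\la\psi_1|\psi_0\ra$, and in the spin symmetry limit they become the probabilities familiar from Weinberg's discussion of compositeness \cite{Weinberg}.

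Hence $s_b$ is an average of $rs_c$ and of the values of $F$. The ratio of denominators in Eq. (\ref{eq:F}) is close to 3 at the kaon threshold and could not have been expanded about 1. But there it multiplies $s_c-e_c$, which is measured to be less than 1 MeV. At larger momenta $s_c-e_c$ grows while the ratio falls. For this reason $F$ is confined to a narrow range, which we now determine.

We use the isospin-averaged masses \cite{PDG}, with the bottom hyperfine splittings from \cite{CMS} (all in MeV):
\begin{align}\label{eq:input}
&M_D=1867.25, && M_{D^*}-M_D=141.31, && m_K=495.64,\nonumber\\
&M_{D_s}=1968.35, && M_{D_s^*}-M_{D_s}=143.8, && m_\eta=547.86,\nonumber\\
&M_B=5279.57, && M_{B^*}-M_B=45.37, && M_{D_{s0}^*}=2317.8,\nonumber\\
&M_{B_s}=5366.93, && M_{B_s^*}-M_{B_s}=49.41, && s_c=141.7 .
\end{align}
Let $t(m)=\sqrt{m^2+p^2}-m$, which decreases with $m$. Condition (D) and Eq. (\ref{eq:input}) give $D_J^b\le u_\alpha$ and $D_J^c\ge l_\alpha$ for both values of $J$, with
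\begin{align}
u_K&=86\MeV+t(m_K)+t(M_B), & l_K&=44.7\MeV+t(m_K)+t(M_{D^*}),\nonumber\\
u_\eta&=230\MeV+t(m_\eta)+t(M_{B_s}), & l_\eta&=198.4\MeV+t(m_\eta)+t(M_{D_s^*}).
\end{align}
The ratio of denominators in Eq. (\ref{eq:F}) is therefore at most $x^2$, where $x=u/l$.

The function $x$ decreases on $0\le p\le\Lambda$. In the kaon channel, with a prime denoting $d/dp$ and with $E_B$ and $E_{D^*}$ the energies of the heavy mesons,
\begin{equation}
\frac{u'}{l'}=\frac{1+\omega_K/E_B}{1+\omega_K/E_{D^*}}
\le\frac{1+\omega_K(\Lambda)/M_B}{1+m_K/M_{D^*}}<0.935 .
\end{equation}
The corresponding bound in the $\eta$ channel is 0.926. Thus $u-0.935\,l$ decreases in both channels. It is still positive at $p=\Lambda$, where $x_K=0.941$ and $x_\eta=0.945$. It follows that $x>0.935>u'/l'$ throughout, and so $x'=(l'/l)(u'/l'-x)\le0$.

By Eq. (\ref{eq:De}), $e_b$ decreases with $p$ and $y\equiv s_c-e_c$ increases. Conditions (A) and (B) give $0\le r\rho_c/\rho_b\le0.525$. On any interval $p_1\le p\le p_2$ we then have
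\begin{equation}\label{eq:interval}
F\le e_b(p_1)+0.525\,x^2(p_1)\max\{y(p_2),0\}.
\end{equation}
Four intervals suffice, and the numbers are collected in Table \ref{tab:F}.

\begin{table}[t]
\caption{Quantities entering Eq. (\ref{eq:interval}). Energies are in MeV. The last row of each block bounds $F$ between that momentum and the next one. The values of $x^2$ and the bounds are rounded upward.}\label{tab:F}
\begin{tabular}{|c l|c c c c c|}\hline
 & $p$ (GeV) & 0 & 0.2 & 0.4 & 0.6 & 0.7\\ \hline
~$K$~ & $e_b$ & ~45.37~ & ~45.34~ & ~45.24~ & ~45.08~ & ~44.98~\\
 & $y$ & 0.39 & 1.14 & 3.31 & 6.72 & 8.80\\
 & $x^2$ & 3.71 & 1.90 & 1.16 & 0.95 & 0.89\\
 & bound on $F$~ & 47.6 & 48.7 & 49.4 & 49.5 & \\ \hline
$\eta$ & $e_b$ & 49.41 & 49.38 & 49.27 & 49.11 & 49.00\\
 & $y$ & $-2.10$ & $-1.41$ & 0.59 & 3.75 & 5.69\\
 & $x^2$ & 1.35 & 1.23 & 1.05 & 0.94 & 0.90\\
 & bound on $F$ & 49.5 & 49.8 & 51.4 & 52.0 & \\ \hline
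\end{tabular}
\end{table}

For the lower bounds, $y>0$ in the kaon channel implies $F\ge e_b(\Lambda)$, while in the $\eta$ channel $F\ge e_b(\Lambda)-0.525\,x^2(0)|y(0)|$. Altogether,
\begin{equation}\label{eq:ranges}
44.9\le F(K,p)\le49.5,\qquad 47.5\le F(\eta,p)\le52.0,\qquad 43.9\le rs_c\le49.6
\end{equation}
in MeV. The average (\ref{eq:sumrule}) is at least the smallest of these numbers. By (C) it is at most $\frac34(49.6)+\frac14(52.0)$ MeV. We have thus shown that conditions (A)--(D) imply
\begin{equation}\label{eq:bound}
43.9\MeV\le M_{B'_{s1}}-M_{B_{s0}^*}\le50.2\MeV .
\end{equation}

We add four comments on this result.
(i) No bare mass, coupling strength or form factor has been specified, and $Z$ may take any value in $(0,1]$. The bound covers compact states, molecules and all mixtures of the two.
(ii) The main experimental error is that of $s_c$, namely 0.8 MeV. Shifting $s_c$, and with it every $y$ in Table \ref{tab:F}, by this amount moves the ends of Eq. (\ref{eq:bound}) by less than 0.5 MeV.
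(iii) Condition (B) is the principal assumption. It is calibrated on other mesons, and the corresponding ratio for the $\Sigma_Q^{(*)}$ baryons, 0.30, lies slightly below the window. The sum rule shows how a violation propagates. At fixed weights and denominators, a change of 0.01 in $r$ changes the right-hand side of Eq. (\ref{eq:sumrule}) by at most $[1.42Z+0.13(1-Z)]$ MeV. For $Z\approx\frac12$, as suggested by the compositeness found in \cite{Albaladejo}, this is 0.8 MeV.
(iv) Level repulsion between the two axial-vector mesons is a possible source of such a violation. In a two-level description it reduces the splittings of the $j=1/2$ and $j=3/2$ doublets by the same amount. Its relative effect is then four times larger in the latter doublet, where Eq. (\ref{eq:ratios}) shows no anomaly.

\section{Comparison with other calculations of the splitting}

Table \ref{tab:literature} lists the predictions closest to ours and those published around the time of the LHCb observation. The earlier sharp predictions correspond to separate terms of Eq. (\ref{eq:sumrule}). Heavy quark scaling \cite{Colangelo,ChengYu} keeps only the first term, with $Z=1$. The molecular result of \cite{Cleven} corresponds to dominance of the kaon channel at moderate momenta, where $F\approx46$ MeV. The chiral doubling value is numerically the threshold value of $e_b$ in the $\eta$ channel. Equation (\ref{eq:bound}) contains all three and shows that intermediate situations cannot give anything very different. A measurement of the splitting with an error of a few MeV will therefore test conditions (A)--(C), but it will say little about the molecular content.

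\begin{table}[t]
\caption{Predictions in MeV. The lattice entries are obtained from the published binding energies and the thresholds of Eq. (\ref{eq:input}), and only central values are shown for their splittings. The entries of \cite{Albaladejo} are the fits to the LHCb spectrum.}\label{tab:literature}
\begin{tabular}{|l c|c c|}\hline
 & & ~$M_{B'_{s1}}-M_{B_{s0}^*}$~ & $M_{B'_{s1}}$\\ \hline
Heavy quark scaling & \cite{ChengYu} & 48 & $5763\pm1+\delta\Delta_S$\\
Unitarized ChPT & \cite{Cleven} & $46\pm1$ & $5742\pm40$\\
Chiral doubling & \cite{Nowak} & 48.5 (input) & $5747\pm(2\text{--}3)$\\
Chiral amplitude I(a) & \cite{Albaladejo} & 41.45 & $5741.0^{+1.6}_{-1.7}$\\
Chiral amplitude I(b) & \cite{Albaladejo} & 49.26 & $5748.8^{+1.6}_{-1.7}$\\
Chiral amplitude II & \cite{Albaladejo} & $52.1^{+1.1}_{-1.3}$ & $5751.7^{+1.9}_{-2.2}$\\
Quark model with $B^{(*)}K$ & \cite{Hao} & & 5747\\
Lattice QCD & \cite{Hudspith} & 51 & $5760\pm7$\\
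Lattice QCD & \cite{Guyton} & 37 & $5744\pm11$\\
QCD sum rules & \cite{Mutuk} & $35^{+57}_{-30}$ & $5768^{+46}_{-79}$\\ \hline
This work & & 43.9--50.2 & ~$5747.1\pm1.6\pm1.6$~\\ \hline
\end{tabular}
\end{table}

Much of the spread among the models comes from the bare splitting. Amplitudes I(a) and I(b) of \cite{Albaladejo} take it from two quark models, as 32 and 57 MeV. In each case the physical splitting lies between the bare one and $M_{B^*}-M_B$, as one expects from Eq. (\ref{eq:gap}).

The charm data show why this input is better eliminated. Equation (\ref{eq:gap}) makes $s_c$ an average of $\sigma_c$, with some weight $Z_c$, and of values $e_c\le143.8$ MeV. The quark model masses adopted in \cite{ChengYu} differ by 70 MeV. Setting $\sigma_c$ equal to this number would require
\begin{equation}
141.7\le70\,Z_c+143.8\,(1-Z_c),\qquad\text{that is,}\qquad Z_c<0.03 .
\end{equation}
A sizable compact component therefore needs a much larger $\sigma_c$, arising either from the bare masses or from spin-dependent couplings. Equation (\ref{eq:sumrule}) incorporates this information whatever its origin.

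The central values of amplitudes I(a) and II fall outside Eq. (\ref{eq:bound}). They cannot be reproduced by a Hamiltonian that gives the measured charm masses and satisfies (A)--(D). We have not traced which of these requirements fails for each amplitude. The lattice errors are still too large to test the bound.

\section{Masses of $B_{s0}^*$ and $B'_{s1}$ from the $B_s\pi^0$ peak}

We first locate the contribution of $B'_{s1}\to B_s^*\pi^0\to B_s\gamma\pi^0$ to the $B_s\pi^0$ spectrum. In the $B_s^*$ rest frame the photon has energy $k=(M_{B_s^*}^2-M_{B_s}^2)/(2M_{B_s^*})=49.18$ MeV. In the same frame the parent has momentum $qM_{B'_{s1}}/M_{B_s^*}$, where $q\approx293$ MeV is the pion momentum in the $B'_{s1}$ frame. If $\theta$ is the angle between the photon and the parent, then
\begin{equation}
m^2_{B_s\pi}=M_{B'_{s1}}^2-2kM_{B'_{s1}}\left(\sqrt{1+\frac{q^2}{M_{B_s^*}^2}}-\frac{q}{M_{B_s^*}}\cos\theta\right).
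\end{equation}
Parity conservation in $B_s^*\to B_s\gamma$ makes the distribution even in $\cos\theta$ for any polarization of $B_s^*$. The line is therefore centered at $M_{B'_{s1}}-49.47$ MeV and extends 2.7 MeV to either side. To better than 0.1 MeV its center is $M_{B_{s0}^*}-d$, where
\begin{equation}\label{eq:d}
d\equiv(M_{B_s^*}-M_{B_s})-s_b,\qquad -0.8\MeV\le d\le5.5\MeV
\end{equation}
by Eq. (\ref{eq:bound}). The present data, which limit the natural width only to $\Gamma<9.8$ MeV \cite{LHCb}, do not resolve such a separation. The overlap considered as a possibility in \cite{LHCb,Albaladejo} is thus a consequence of the bound.

Let $f$ be the fraction of the signal due to $B_{s0}^*$. To first order in the displacements, a sum of shifted resolution functions equals one such function placed at their centroid. The second-order term broadens a symmetric peak without moving it. Hence $m_{\rm pk}=M_{B_{s0}^*}-(1-f)d$, and
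\begin{align}\label{eq:masses}
M_{B_{s0}^*}&=m_{\rm pk}+(1-f)\,d,\nonumber\\
M_{B'_{s1}}&=m_{\rm pk}+(M_{B_s^*}-M_{B_s})-f\,d,\\
\Delta_S^{(b\bar s)}&=m_{\rm pk}-M_{B_s}-\left(f-\tfrac14\right)d .\nonumber
\end{align}

In the heavy quark limit $f$ can be calculated. For the production we use the argument of Falk and Peskin \cite{Falk}. The heavy quark spin ${\bf S}_b$ takes no part in fragmentation, so the spin density matrix is a product of a heavy and a light factor. The projector on $J=0$ is $\frac14-{\bf S}_b\cdot{\bf j}$, and the scalar is formed with probability $\frac14-\la{\bf S}_b\ra\cdot\la{\bf j}\ra$. Parity and rotational symmetry about the fragmentation axis force $\la{\bf j}\ra=0$. The two states are then produced in the ratio $1:3$. They decay incoherently because their widths are far smaller than their splitting.

Their total widths are equal in the same limit \cite{Isgur}. The $S$-wave emission of a $\pi^0$ acts on neither spin, so $\Gamma(B_{s0}^*\to B_s\pi^0)=\Gamma(B'_{s1}\to B_s^*\pi^0)$ as well. Finally, $B_s^*$ decays essentially always to $B_s\gamma$, and the detected $B_s$ and $\pi^0$ have the same kinematics in the two chains when the photon is soft. Therefore
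\begin{equation}\label{eq:quarter}
f=\tfrac14+{\cal O}(1/m_b).
\end{equation}
In this limit most of the peak is the axial-vector meson. Since $d$ is itself of order $1/m_b$, the last line of Eq. (\ref{eq:masses}) becomes
\begin{equation}\label{eq:protected}
\Delta_S^{(b\bar s)}=m_{\rm pk}-M_{B_s}+{\cal O}(1/m_b^2).
\end{equation}
The hyperfine splittings cancel at first order, and the peak directly measures the quantity that was missing from Eq. (\ref{eq:CY}).

The corrections to Eq. (\ref{eq:quarter}) need not be small, and we can only estimate them. Write $(1-f)/f=3{\cal P}\beta$, where ${\cal P}$ is the axial-to-scalar production ratio per spin state and $\beta$ is the corresponding ratio of pionic branching fractions.

The pion momenta in the two decays agree to about 2\%, so the main effect on $\beta$ is the phase space of the competing $E1$ transitions. The symmetry weights of $B_{s0}^*\to B_s^*\gamma$, $B'_{s1}\to B_s^*\gamma$ and $B'_{s1}\to B_s\gamma$ are $1$, $\frac23$ and $\frac13$ \cite{Bardeen}, and the photon energies are 277, 321 and 368 MeV. The radiative widths are thus in the ratio
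\begin{equation}
\frac{\Gamma_\gamma(B'_{s1})}{\Gamma_\gamma(B_{s0}^*)}\approx\frac{\frac23(321)^3+\frac13(368)^3}{(277)^3}\approx1.8 .
\end{equation}
Neglecting the small $B_s\pi\pi$ and $B_{s0}^*\gamma$ modes, we get $0.55\alt\beta\le1$ for any relative strength of the radiative and pionic decays.

For ${\cal P}$ we turn to charm. The ratio of the $D'_{s1}\to D_s^*\pi^0$ and $D_{s0}^*\to D_s\pi^0$ rates in the $e^+e^-$ continuum is about 0.3 \cite{Belle}. With pionic branching fractions of about 0.5 and 1 \cite{PDG}, this corresponds to ${\cal P}\approx0.2$, a large violation of spin counting. Scaling $1-{\cal P}$ by $\frac13$ gives ${\cal P}\approx0.7$ for bottom, and scaling $\ln{\cal P}$ gives 0.6. Allowing $0.6\le{\cal P}\le1$, we estimate
\begin{equation}\label{eq:frange}
\tfrac14\alt f\alt\tfrac12 .
\end{equation}

\begin{table}[t]
\caption{Ranges in MeV that follow from Eqs. (\ref{eq:d}) and (\ref{eq:masses}). All entries share the 1.6 MeV error of $m_{\rm pk}$. For $\delta\Delta_S$ we use $\Delta_S^{(c\bar s)}=347.7\pm0.6$ MeV \cite{ChengYu}.}\label{tab:results}
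\begin{tabular}{|l|c c c|}\hline
Scalar fraction & $M_{B_{s0}^*}$ & $M_{B'_{s1}}$ & $\delta\Delta_S$\\ \hline
$f=\frac14$ & ~5698.3--5703.0~ & ~5746.9--5748.5~ & $-15.7$\\
$\frac14\le f\le\frac12$ & 5698.3--5703.0 & 5745.5--5748.7 & ~$-17.1$ to $-15.5$~\\
$0\le f\le1$ & 5698.1--5704.4 & 5742.8--5749.1 & $-19.8$ to $-14.3$\\ \hline
\end{tabular}
\end{table}

The expressions (\ref{eq:masses}) are linear in $f$ and in $d$ separately, so their extreme values occur at the ends of the two ranges. They are given in Table \ref{tab:results}. For the range (\ref{eq:frange}) we obtain
\begin{align}\label{eq:final}
M_{B'_{s1}}&=5747.1\pm1.6\pm1.6\MeV,\nonumber\\
M_{B_{s0}^*}&=5700.7\pm1.6\pm2.4\MeV,\\
\delta\Delta_S&=-16.3\pm1.7\pm0.8\MeV.\nonumber
\end{align}
The first errors are experimental. The second are half-widths of the allowed intervals, with all theoretical effects combined in the least favorable way, and should not be read as standard deviations.

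These results call for some discussion.
(i) The central value of $M_{B'_{s1}}$ agrees with \cite{Nowak,Hao} and with the simple addition mentioned in the Introduction. What is new is an interval that assumes neither a structure for the doublet nor a single state in the peak. It is 3.2 MeV wide, whereas the three amplitudes of \cite{Albaladejo} span 10.7 MeV.
(ii) The two ingredients of the analysis are largely independent, and either one constrains the mass. The last row of Table \ref{tab:results} does not use the estimate (\ref{eq:frange}). Conversely, if the bound of Sec. II is replaced by the range $41\MeV\le s_b\le53\MeV$ covering the chiral amplitudes, Eq. (\ref{eq:frange}) still confines $M_{B'_{s1}}$ to 5744.1--5750.1 MeV.
(iii) A violation of condition (B) reaches $M_{B'_{s1}}$ essentially through the product $fZ$. For $Z\approx\frac12$ and $f\le\frac12$, an additional 0.01 in $r$ shifts the mass by no more than about 0.4 MeV, compared with 1.4 MeV for direct scaling from a purely scalar peak.
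(iv) The composition of the peak can be tested. Equation (\ref{eq:frange}) predicts that between one half and three quarters of its events contain a $B_s^*\to B_s\gamma$ photon. In the $B_s\gamma$ spectrum proposed in \cite{LHCb}, the highest line gives $M_{B'_{s1}}$ and the lowest gives $M_{B_{s0}^*}-49.4$ MeV. Together they would measure $d$.

\section{Conclusions}

We have determined the masses of the even-parity $j=1/2$ bottom-strange doublet from the charm spectrum and the LHCb peak, keeping the effect of the nearby thresholds exact. The main results are the following.

\begin{itemize}
\item
The $B'_{s1}-B_{s0}^*$ splitting obeys the sum rule (\ref{eq:sumrule}), in which the spin-dependent interaction is traded for the measured charm splitting. Under conditions (A)--(D) the splitting lies between 43.9 and 50.2 MeV for any molecular content. The conditions are assumptions, and the most important one is that the short-distance hyperfine interaction scales with heavy flavor as it does in the measured meson doublets.

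\item
Both members of the doublet fall within the observed $B_s\pi^0$ peak. In the heavy quark limit their yields are in the ratio $1:3$, and the peak position gives $\Delta_S^{(b\bar s)}$ with no first-order hyperfine correction. We find $\delta\Delta_S=-16.3\pm1.7\pm0.8$ MeV, less than half the size of the earlier central estimates.

\item
With the estimated range of the yields, $M_{B'_{s1}}=5747.1\pm1.6\pm1.6$ MeV and $M_{B_{s0}^*}=5700.7\pm1.6\pm2.4$ MeV. The axial-vector mass is then the better determined of the two. Without that estimate, the wider ranges in the last row of Table \ref{tab:results} apply.

\item
The derivation requires bound states. It does not extend to the broad non-strange mesons $B_0^*$ and $B'_1$, for which we claim no improvement.
\end{itemize}

\end{document}
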